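\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Dx}{\Delta x}
\newcommand{\Dt}{\Delta t}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Symmetric error bounds for monotone schemes]
{Symmetric error bounds for monotone schemes for degenerate parabolic Bellman integro-PDE}
\author{Claude}
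\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the error of general monotone approximations of the Bellman equation of a controlled, possibly degenerate, jump-diffusion with Lipschitz data. Let $E(\eps)$ be the truncation error on functions that are smooth at scale $\eps$. The known estimates bound one side of the error by $\eps+E(\eps)$ and the other by $\eps^{1/3}+E(\eps)$. We prove that the first bound holds on both sides if the truncation error grows at most polynomially with the size of the test function, as it does whenever it comes from Taylor's formula. This is optimal. Without the growth condition we replace $\eps^{1/3}$ by $\eps^{1-\delta}$ for any $\delta>0$. For standard monotone finite difference schemes the rate in space improves from $1/5$ to $1/2$. The proof uses a sup-convolution over probability measures with an entropy penalty.
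\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the rate at which monotone numerical approximations converge to the solution of the Bellman problem
\begin{align}
u_t+F[u]&=0&&\text{in } Q_T:=(0,T]\times\R^N,\label{eq}\\
u(0,\cdot)&=g&&\text{in }\R^N,\label{ic}
\end{align}
where
\begin{align*}
F[\phi]&:=\sup_{\alpha\in\mathcal A}\big\{-L^\alpha[\phi]-J^\alpha[\phi]+c^\alpha(t,x)\phi-f^\alpha(t,x)\big\},\\
L^\alpha[\phi]&:=\tr[a^\alpha(t,x)D^2\phi]+b^\alpha(t,x)\cdot D\phi,\\
J^\alpha[\phi]&:=\int_{\R^M\setminus\{0\}}\Big(\phi(t,x+\eta^\alpha(t,x,z))-\phi-\mathbf 1_{|z|\le1}\eta^\alpha(t,x,z)\cdot D\phi\Big)\nu(dz).
\end{align*}
This is the dynamic programming equation of a controlled jump-diffusion. The matrix $a^\alpha$ is only nonnegative, the jump amplitude $\eta^\alpha$ may vanish, and the L\'evy measure $\nu$ may be singular at the origin. With Lipschitz data the solution is in general no better than Lipschitz in $x$ and $\frac12$-H\"older in $t$, and it is understood in the viscosity sense \cite{CIL,JK}. The local case $\nu=0$ is included, and our results are new there too.

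Monotone, stable and consistent schemes converge \cite{BS}. The first rates for degenerate second order Bellman equations are due to Krylov \cite{K97,K00}. He shakes the coefficients and mollifies, which by convexity produces a smooth subsolution close to $u$. Inserting it into the scheme bounds $u-u_h$ from above, where $u_h$ is the numerical solution. Mollification does not preserve supersolutions, and the bound from below has been approached in two ways.

The first is to exchange the roles of the equation and the scheme. This gives symmetric estimates, but it needs regularity and continuous dependence for the scheme itself, and these are known only under structural conditions. See \cite{BJ02,K05,DJ} for local equations and \cite{JKL,CJ} for non-local ones. The second way uses only monotonicity and consistency, and passes through an auxiliary control problem. Krylov \cite{K00} used piecewise constant controls. Barles and Jakobsen \cite{BJ05,BJ07} used a switching system, and Biswas, Jakobsen and Karlsen \cite{BJK} extended their argument to \eqref{eq}. For exact initial data the outcome is
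\begin{equation}\label{old}
-C\inf_{\eps}\big(\eps^{1/3}+E(\eps)\big)\le u-u_h\le C\inf_{\eps}\big(\eps+E(\eps)\big),
\end{equation}
where $E(\eps)$ is the truncation error on Lipschitz functions mollified at scale $\eps$. For the usual finite difference schemes, the two sides have orders $1/5$ and $1/2$ in the space step. The improved analysis of piecewise constant controls in \cite{JPR} brings Krylov's approach into line with \eqref{old}. To our knowledge the exponent $1/3$ has not been improved, even for $\nu=0$. It is still the limiting factor in the recent paper \cite{XY} on bounded domains.

Our main result, Theorem \ref{main}, closes the gap in \eqref{old}:
\begin{equation}\label{new}
|u-u_h|\le C\inf_\eps\big(\eps+E(\eps)\big).
\end{equation}
We need no regularity of $u_h$, no convexity of the scheme and no further condition on $\nu$. We do assume that the truncation error grows at most polynomially with the size of the test function. In the examples of \cite{BJ07,BJK} it is linear. Without this assumption we still replace $\eps^{1/3}$ in \eqref{old} by $\eps^{1-\delta}$ for every $\delta>0$. For the difference-quadrature schemes of \cite{BJK}, with a L\'evy measure of order $\gamma$, the bounds on $|u-u_h|$ compare as follows.
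\[
\begin{array}{c|c|c}
&\text{\cite[Theorem 4.3]{BJK}}&\text{Theorem \ref{rate} below}\\ \hline
\gamma\in[0,1)\text{ or }\nu=0&\Dt^{1/10}+\Dx^{1/5}&\Dt^{1/4}+\Dx^{1/2}\\
\gamma\in[1,2)&\Dt^{1/10}+\Dx^{1/10}&\Dt^{1/4}+\Dx^{1/4}
\end{array}
\]
The order $1/2$ is optimal already for linear equations \cite{DK}, and so \eqref{new} is optimal.

The proof uses no auxiliary control problem. A numerical solution is an approximate viscosity subsolution, but only for test functions that are smooth at scale $\eps$. We show in Theorem \ref{key} that, after rescaling, every Lipschitz function $V$ lies within a bounded distance of a function $\tilde V$ that is touched \emph{from below}, at every point, by an average of translates of smooth functions touching $V$ \emph{from above}. A subsolution inequality for a Bellman equation holds for each control separately, so it survives the averaging. Theorem \ref{key} thus plays the part of the Crandall--Ishii lemma \cite{CIL}, with global test functions whose higher derivatives are under control.

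The function $\tilde V$ is a sup-convolution of $V$ over probability measures, and several ingredients of its analysis come from elsewhere. Penalizing by a weak distance between measures is a known device for Hamilton--Jacobi equations on spaces of measures \cite{SY,DDJ}. Our variational problem is of the kind that determines the capacity of a Gaussian channel, and its optimality condition goes back to Smith \cite{Sm}. We move measures by exponential tilts, as in stochastic localization \cite{El}, and we glue test functions in the manner of Whitney \cite{Wh}. The framework for abstract schemes is that of \cite{BS,BJ07,BJK}.

Section \ref{sec:wp} contains the assumptions on the equation, and Section \ref{sec:fd} describes the difference-quadrature schemes. The error estimates are stated in Section \ref{sec:err}. Section \ref{sec:conv} constructs $\tilde V$, and Section \ref{sec:proof} proves the main theorem. Appendix \ref{app} gives an example in which the bound is attained.

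We end with notation. The letter $C$ stands for constants that may vary between occurrences, and $\jb x=(1+|x|^2)^{1/2}$. For $q=(t,x)$ and $q'=(t',x')$ we put $d(q,q')=|t-t'|^{1/2}+|x-x'|$. We write $|w|_0=\sup|w|$, and $|w|_1$ for the sum of $|w|_0$ and the Lipschitz constant of $w$ with respect to $d$. The discretization parameters are collected in $h$. The grid $\G_h$ is an arbitrary subset of $\bar Q_T$, and $\G_h^0$, $\G_h^+$ are its parts in $\{t=0\}$ and $\{t>0\}$.

\section{Assumptions and well-posedness for the Bellman equation}\label{sec:wp}

We use the hypotheses of \cite{BJK}. There are constants $K\ge1$, $\Lambda_0\ge0$ and $\eps_*>0$ such that the following hold.
\begin{itemize}
\item[(A.1)] $\mathcal A$ is a separable metric space, $a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^T$, and $\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha,\eta^\alpha$ are continuous in $\alpha$.
\item[(A.2)] $|g|_1+|\sigma^\alpha|_1+|b^\alpha|_1+|c^\alpha|_1+|f^\alpha|_1\le K$ for all $\alpha$.
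\item[(A.3)] $|\eta^\alpha(\cdot,\cdot,z)|_1\le K(|z|\wedge1)e^{\Lambda_0|z|}$ and $|e^{-\Lambda_0|\cdot|}\eta^\alpha(t,x,\cdot)|_1\le K$ for all $\alpha,t,x,z$.
\item[(A.4)] $\nu$ is a positive Radon measure on $\R^M\setminus\{0\}$ with
\[
\int_{|z|\le1}|z|^2\nu(dz)+\int_{|z|>1}e^{(\Lambda_0+\eps_*)|z|}\nu(dz)\le K.
\]
\end{itemize}

\begin{prop}[{\cite{JK}, \cite[Proposition 2.1]{BJK}}]
Under {\rm(A.1)--(A.4)}, problem \eqref{eq}--\eqref{ic} has a unique bounded viscosity solution $u$, and $|u|_1<\infty$.
\end{prop}

From the definition of a solution we need only the supersolution property. If $\phi\in C^2_b(\bar Q_T)$ and $u-\phi$ has a global minimum at $q\in Q_T$, then
\begin{equation}\label{super}
\phi_t+\sup_\alpha\big\{-L^\alpha[\phi]-J^\alpha[\phi]+c^\alpha u-f^\alpha\big\}\ge0\quad\text{at }q.
\end{equation}
After enlarging $K$ we may assume that $|u|_1\le K$ and that, for all $\alpha,q,q'$,
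\begin{equation}\label{jump}
\begin{gathered}
\int_{|z|\le1}|\eta^\alpha(q,z)|^2\nu(dz)+\nu(\{|z|>1\})\le K,\\
\int_{|z|\le1}|\eta^\alpha(q,z)-\eta^\alpha(q',z)|^2\nu(dz)\le Kd(q,q')^2,\\
\int_{|z|>1}|\eta^\alpha(q,z)-\eta^\alpha(q',z)|\,\nu(dz)\le Kd(q,q').
\end{gathered}
\end{equation}

\section{Difference-quadrature schemes}\label{sec:fd}

Our main application is to the schemes of \cite[Section 3]{BJK}. Let $\Dt,\Dx\le1$, let $\G_h$ consist of the points $(t_n,x_i)=(n\Dt,i\Dx)$ with $0\le t_n\le T$ and $i\in\mathbb Z^N$, and let $\theta,\vartheta\in[0,1]$. The scheme is $U^0_i=g(x_i)$ and
\begin{equation}\label{FD}
\begin{split}
\frac{U^n_i-U^{n-1}_i}{\Dt}+\sup_\alpha\Big\{&-\theta L_h^\alpha[U]^n_i-(1-\theta)L_h^\alpha[U]^{n-1}_i-\vartheta J_h^\alpha[U]^n_i\\
&-(1-\vartheta)J_h^\alpha[U]^{n-1}_i+c^{\alpha,n-1}_iU^{n-1}_i-f^{\alpha,n-1}_i\Big\}=0 .
\end{split}
\end{equation}
We assume the following.
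\begin{itemize}
\item[(D.1)] $L^\alpha_h[\phi]^n_i$ and $J^\alpha_h[\phi]^n_i$ are linear combinations of the differences $\phi^n_{i'}-\phi^n_i$ with nonnegative weights. The sums of the weights, $\bar l^{\alpha,n}_i$ and $\bar j^{\alpha,n}_i$, are bounded for fixed $h$.
\item[(D.2)] $\Dt\big[(1-\theta)\bar l^{\alpha,n}_i+(1-\vartheta)\bar j^{\alpha,n}_i+c^{\alpha,n}_i\big]\le1$ for all $\alpha,n,i$.
\item[(D.3)] For some $k_J\in\{2,4\}$ and all smooth bounded $\phi$,
\begin{align*}
|L^\alpha[\phi]-L_h^\alpha[\phi]|&\le K\big(\Dx|D^2\phi|_0+\Dx^2|D^4\phi|_0\big),\\
|J^\alpha[\phi]-J_h^\alpha[\phi]|&\le K\Dx\sum_{1\le j\le k_J}|D^j\phi|_0 .
\end{align*}
\end{itemize}
For $L_h^\alpha$ one can take the Kushner--Dupuis scheme \cite{KD} when $a^\alpha$ is diagonally dominant; see \cite[Appendix A]{BJK}. The consistency assumption on $J_h^\alpha$ in \cite{BJK}, for L\'evy densities bounded by $|z|^{-M-\gamma}$ near the origin, gives (D.3) with $k_J=2$ if $\gamma<1$ and $k_J=4$ if $\gamma\in[1,2)$. When $\nu=0$ we take $J_h^\alpha=0$ and $k_J=2$. The contraction argument of \cite[Theorem 3.1]{BJK} shows that \eqref{FD} has a unique bounded solution $U_h$.

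\section{Error estimates for general monotone schemes}\label{sec:err}

A general scheme is written as
\begin{equation}\label{scheme}
S(h,t,x,u_h(t,x),[u_h]_{t,x})=0\quad\text{in }\G_h^+,\qquad u_h=g_h\quad\text{in }\G_h^0,
\end{equation}
where $[u_h]_{t,x}$ represents the values of $u_h$ at points other than $(t,x)$. We abbreviate $S_h[\phi](t,x)=S(h,t,x,\phi(t,x),[\phi]_{t,x})$. Fix an integer $m\ge2$, and let $\cT(\tilde K,\eps)$ be the set of $\phi\in C^m(\bar Q_T)$ with
\[
|\phi|_0\le\tilde K,\qquad|\partial_t^iD^j\phi|_0\le\tilde K\eps^{1-2i-j}\quad\text{for }1\le i+j\le m .
\]
This set grows as $\eps$ decreases. The assumptions (S1)--(S3) are those of \cite{BJ07,BJK}.
\begin{itemize}
\item[(S1)] (Monotonicity) There are $\lambda,\mu\ge0$ and $h_0>0$ such that, if $|h|\le h_0$, $v_1\le v_2$ in $C_b(\G_h)$, and $\psi(t)=e^{\mu t}(a_0+a_1t)+a_2$ with $a_0,a_1,a_2\ge0$, then in $\G_h^+$
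\[
S(h,t,x,r+\psi(t),[v_1+\psi]_{t,x})\ge S(h,t,x,r,[v_2]_{t,x})+\tfrac12a_1-\lambda a_2 .
\]
\item[(S2)] (Regularity) For $\phi\in C_b(\G_h)$, the function $S_h[\phi]$ is bounded and continuous on $\G_h^+$, and $r\mapsto S(h,t,x,r,[\phi]_{t,x})$ is uniformly continuous on bounded sets, uniformly in $(t,x)$.
\item[(S3)] (Consistency) There are functions $E_1,E_2\ge0$ such that, for $\tilde K\ge1$, $\eps\in(0,1]$ and $\phi\in\cT(\tilde K,\eps)$, we have in $\G_h^+$
\begin{itemize}
\item[(i)] $S_h[\phi]\le\phi_t+F[\phi]+E_1(\tilde K,h,\eps)$,
\item[(ii)] $S_h[\phi]\ge\phi_t+F[\phi]-E_2(\tilde K,h,\eps)$.
\end{itemize}
\end{itemize}
In \cite{BJ07,BJK} the bounds in (S3) are written for derivatives of all orders with a single constant. They are applied there to mollifications, whose constants depend on the order, so we have made explicit that finitely many derivatives are involved. For the endpoint estimate we also use the next condition.
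\begin{itemize}
\item[(S4)] (Growth) There is $k_0\ge0$ with $E_2(\kappa\tilde K,h,\eps)\le\kappa^{k_0}E_2(\tilde K,h,\eps)$ for all $\kappa,\tilde K\ge1$.
\end{itemize}

From now on $|h|\le h_0$, and $u_h\in C_b(\G_h)$ solves \eqref{scheme}. We recall two known results.

\begin{lem}[{\cite{BJ07}, \cite[Lemma 4.1]{BJK}}]\label{comp}
Assume {\rm(S1)} and {\rm(S2)}. If $v\in C_b(\G_h)$ and $S_h[v]\ge-\omega$ in $\G_h^+$ for a constant $\omega\ge0$, then
\[
u_h-v\le e^{\mu t}|(g_h-v(0,\cdot))^+|_0+2te^{\mu t}\omega\quad\text{in }\G_h.
\]
\end{lem}

\begin{thm}[{Upper bound, \cite[Theorem 4.2(a)]{BJK}}]\label{upper}
Assume {\rm(A.1)--(A.4)}, {\rm(S1)}, {\rm(S2)} and {\rm(S3)(i)}. There are constants $C,\bar K$, independent of $h$, such that
\[
u-u_h\le e^{\mu t}|(g-g_h)^+|_0+C\inf_{0<\eps\le1}\big(\eps+E_1(\bar K,h,\eps)\big)\quad\text{in }\G_h.
\]
\end{thm}

Here is our main result. It replaces \cite[Theorem 4.2(b)]{BJK}, where the power of $\eps$ is $1/3$.

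\begin{thm}[Lower bound]\label{main}
Assume {\rm(A.1)--(A.4)}, {\rm(S1)}, {\rm(S2)} and {\rm(S3)(ii)}.

\smallskip\noindent{\rm(a)} If {\rm(S4)} holds, there are $C,\bar K$, depending only on $N,T,K,m,\mu,k_0$, such that
\[
u-u_h\ge-C|(g_h-g)^+|_0-C\inf_{0<\eps\le1}\big(\eps+E_2(\bar K,h,\eps)\big)\quad\text{in }\G_h .
\]

\noindent{\rm(b)} Without {\rm(S4)}, for each $\delta\in(0,1)$ there are $C,\bar K$, depending only on $N,T,K,m,\mu,\delta$, such that
\[
u-u_h\ge-C|(g_h-g)^+|_0-C\inf_{0<\eps\le1}\big(\eps^{1-\delta}+E_2(\bar K,h,\eps)\big)\quad\text{in }\G_h .
\]
\end{thm}

The proof is in Section \ref{sec:proof}.

\begin{rem}
Suppose that the truncation error is bounded by a finite sum $\sum_l\varepsilon_l|\partial_t^{i_l}D^{j_l}\phi|_0$, with $\varepsilon_l\le1$ and $n_l:=2i_l+j_l\ge1$. Then $E_1=E_2=\tilde K\sum_l\varepsilon_l\eps^{1-n_l}$, and (S4) holds with $k_0=1$. Taking $\eps=\max_l\varepsilon_l^{1/n_l}$ gives
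\[
|u-u_h|\le C\Big(|g-g_h|_0+\sum_l\varepsilon_l^{1/n_l}\Big).
\]
The exponents obtained from \eqref{old} are $1/(3n_l-2)$.
\end{rem}

\begin{rem}
a. The power of $\eps$ in part (a) cannot be increased; see Appendix \ref{app}. We do not know whether (a) holds without (S4).

b. The proof of Theorem \ref{main} uses only $a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^T$, (A.2), \eqref{ic}, \eqref{super}, \eqref{jump} and $|u|_1\le K$. It needs no topology on $\mathcal A$ and no exponential moments of $\nu$. In particular it allows the fractional Laplacian.
\end{rem}

\begin{thm}\label{rate}
Assume {\rm(A.1)--(A.4)} and {\rm(D.1)--(D.3)}. Then the solution of \eqref{FD} satisfies
\[
|u-U_h|\le C\big(\Dt^{1/4}+\Dx^{1/k_J}\big)\quad\text{in }\G_h,
\]
with $C$ independent of $\Dt$ and $\Dx$.
\end{thm}

\begin{proof}
Let $S$ be the left side of \eqref{FD} with $r$ in place of $U^n_i$. By (D.1) and (D.2), it is nonincreasing in the other values of $U$. Take $\mu=K$ in (S1). Since $\psi$ is convex and nonnegative, adding $\psi$ increases $S$ by at least $\psi'(t_{n-1})-K\psi(t_{n-1})\ge a_1-Ka_2$. So (S1) holds with $\lambda=K$, and (S2) follows from (D.1). By Taylor's formula, (D.3), (A.2) and \eqref{jump}, condition (S3) holds with $m=4$ and
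\[
E_1=E_2=C\tilde K\big(\Dt\,\eps^{-3}+\Dt^{1/2}\eps^{-1}+\Dx^2\eps^{-3}+\Dx\,\eps^{1-k_J}\big).
\]
The second term accounts for the time dependence of the coefficients. Now apply Theorems \ref{upper} and \ref{main}(a) with $\eps=\max\{\Dt^{1/4},\Dx^{1/k_J}\}$.
\end{proof}

\section{A sup-convolution over probability measures}\label{sec:conv}

This section does not involve the equation, and its notation is independent of that of \eqref{eq}.

\begin{thm}\label{key}
Let $n\ge1$, $m\ge2$, $\Lambda\ge1$ and $\tau\in(0,\frac14]$, and put $\kappa(y)=e^{\tau|y|^2}$. There is a constant $C=C(n,m,\Lambda,\tau)$ with the following property. For every $\Lambda$-Lipschitz function $V$ on $\R^n$ there is a $\Lambda$-Lipschitz function $\tilde V$ with $|\tilde V-V|\le C$ such that, for each $x\in\R^n$, there are a probability measure $\pi$ and functions $\varphi_y\in C^m(\R^n)$, $y\in\supp\pi$, satisfying
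\begin{itemize}
\item[(a)] $\int e^{|y|^2/4}\pi(dy)\le C$;
\item[(b)] $\varphi_y(0)=0$ and $0\le\varphi_y(z)-\big(V(x+y+z)-V(x+y)\big)\le C$ for all $z$;
\item[(c)] $|D^k\varphi_y|_0\le C\kappa(y)^{k-1}$ for $1\le k\le m$;
\item[(d)] $\int\varphi_y(z)\,\pi(dy)\le\tilde V(x+z)-\tilde V(x)$ for all $z$.
\end{itemize}
The maps $(y,z)\mapsto D^k\varphi_y(z)$, $0\le k\le m$, are continuous.
\end{thm}

Put $p=\lceil2(m+1)/\tau\rceil$. A number $s\in(0,\frac14]$, depending only on $p$, will be fixed in Lemma \ref{slow}. Constants $C$ may depend on $n,m,\Lambda,\tau,s$, but not on $V$ or on the points involved. Let $\rho_s$ be the centered Gaussian density with covariance $sI$, and let $\rho=\rho_1$. For probability densities $P,Q$ we use the relative entropy and the Hellinger distance,
\[
H(P|Q)=\int P\log\frac PQ,\qquad\dH(P,Q)=\|\sqrt P-\sqrt Q\|_{L^2}.
\]
Recall that $\dH(P,Q)^2\le H(P|Q)$. We also use the elementary inequality
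\begin{equation}\label{elem}
|v|\wedge1\le4|e^{v/2}-1|,\qquad v\in\R.
\end{equation}
Define
\begin{equation}\label{def}
\tilde V(x)=\sup_\pi\Big\{\int V(x+y)\,\pi(dy)-H(\rho_s*\pi\,|\,\rho)\Big\},
\end{equation}
where $\pi$ ranges over probability measures with finite second moment.

\subsection{The maximizers}

\begin{lem}\label{max}
The function $\tilde V$ is $\Lambda$-Lipschitz, $|\tilde V-V|\le C$, and the supremum in \eqref{def} is attained. Fix a maximizer $\pi_x$ for each $x$, and set
\[
Q_x=\rho_s*\pi_x,\qquad\psi_x(x+w)=\tilde V(x)+\log\frac{Q_x(w)}{\rho(w)},\qquad\phi_x=\rho_s*\psi_x .
\]
Then:
\begin{itemize}
\item[(i)] $|\psi_x(x+w)-V(x)|\le C\jb w^2$, and $|D^k\psi_x(x+w)|\le C\jb w^k$ for $1\le k\le p+1$;
\item[(ii)] $\phi_x\ge V$ on $\R^n$, with equality on $x+\supp\pi_x$;
\item[(iii)] $\int e^{|y|^2/4}\pi_x(dy)\le C$ and $C^{-1}e^{-|w|^2}\le Q_x(w)\le Ce^{-|w|^2/8}$.
\end{itemize}
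\end{lem}

\begin{proof}
Take $x=0$ and drop the subscript. Jensen's inequality gives
\[
H(P|\rho)\ge\tfrac14\int|w|^2P-\log\int e^{|w|^2/4}\rho .
\]
Hence the expression in \eqref{def} is at most $V(0)+C-\frac18\int|y|^2d\pi$, and it is at least $V(0)-C$ for the Dirac mass at $0$. So $|\tilde V-V|\le C$, and $\tilde V$ is $\Lambda$-Lipschitz as a supremum of such functions. A maximizing sequence has bounded second moments, hence a weakly convergent subsequence. Along it the first term converges, and the entropy is lower semicontinuous. Thus a maximizer $\pi$ exists, and $\int|y|^2d\pi\le C$.

(i) By Jensen's inequality, $e^{-C\jb w^2}\le Q(w)\le C$. This gives the first bound. Next, $|D^k\rho_s(v)|\le C\jb v^k\rho_s(v)$. Split the integral $D^kQ(w)=\int D^k\rho_s(w-y)\pi(dy)$ at $|w-y|=C'\jb w$. The inner part is at most $C\jb w^kQ(w)$. If $C'$ is large, the outer part is at most $CQ(w)$ by the lower bound on $Q$. Hence $|D^kQ|\le C\jb w^kQ$, and so $|D^k\log Q|\le C\jb w^k$.

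(ii) Fix $y$, and compare $\pi$ with $(1-t)\pi+t\delta_y$, $0<t\le\frac12$. Let $Q^t=(1-t)Q+t\rho_s(\cdot-y)$. By maximality of $\pi$ and convexity of the entropy,
\[
V(y)-\int V\,d\pi\le\frac{H(Q^t|\rho)-H(Q|\rho)}t\le\int\big(\rho_s(w-y)-Q(w)\big)\log\frac{Q^t(w)}{\rho(w)}\,dw .
\]
Since $Q/2\le Q^t\le C$, we can let $t\to0$ by dominated convergence. The result is $V(y)\le\phi(y)$. Moreover $\int\phi\,d\pi=\tilde V(0)+H(Q|\rho)=\int V\,d\pi$, so equality holds on $\supp\pi$.

(iii) By (i), $|\phi-\psi|\le C\jb w$. So (ii) gives
\[
\log Q(w)\ge-\tfrac12|w|^2-C\jb w\ \text{ on }\R^n,\qquad\log Q(y)\le-\tfrac12|y|^2+C\jb y\ \text{ on }\supp\pi .
\]
The first inequality gives the lower bound on $Q$. A cube of diameter $1$ containing $y$ has $\pi$-measure at most $CQ(y)$. Summing the second inequality over a tiling by such cubes bounds $\int e^{|y|^2/4}d\pi$. Finally, $Q(w)\le C\sup_ye^{-|w-y|^2/(2s)-|y|^2/4}\le Ce^{-|w|^2/8}$.
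\end{proof}

\subsection{Dependence on the base point}

For $x,x'\in\R^n$, let $R(x,x')$ be the number for which
\[
Q_{x,x'}(w):=\exp\big(\psi_{x'}(x+w)-\tilde V(x)-R(x,x')\big)\rho(w)
\]
is a probability density. It exists by Lemma \ref{max}(iii), because $Q_{x,x'}(w)$ is proportional to $Q_{x'}(w+x-x')e^{(x-x')\cdot w}$. Directly from the definitions, every $\pi$ with finite second moment satisfies
\begin{equation}\label{id}
\int\phi_{x'}(x+y)\,\pi(dy)-H(\rho_s*\pi|\rho)=\tilde V(x)+R(x,x')-H(\rho_s*\pi|Q_{x,x'}).
\end{equation}
For $\pi=\pi_x$ the left side is at least $\tilde V(x)$, since $\phi_{x'}\ge V$. Hence
\begin{equation}\label{HR}
\dH(Q_x,Q_{x,x'})^2\le R(x,x').
\end{equation}
One can view $R(x,x')$ as the cost of using at $x$ the test function that belongs to $x'$. The next lemma is the central estimate.

\begin{lem}\label{slow}
One can choose $s$, depending only on $p$, and then $r_0\in(0,1]$, so that
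\[
R(x,x')^{1/2}\le\tfrac18\dH(Q_x,Q_{x'})+C|x-x'|^{p+1}\quad\text{whenever }|x-x'|\le r_0 .
\]
\end{lem}

\begin{proof}
Take $x'=0$, and write $x=\xi$, $r=|\xi|>0$, $R=R(\xi,0)$ and $\psi=\psi_0$. For $0\le t\le2$, let $P_t$ be the probability density proportional to $e^{\psi(w+t\xi)}\rho(w)$, that is, to $Q_0(w+t\xi)e^{t\xi\cdot w}$. Thus $P_0=Q_0$ and $P_1=Q_{\xi,0}$. Put $\beta=1/(1-s)$, so that $\beta=1+s\beta\in(1,2)$.

\emph{Step 1: a competitor.} Normalize $e^{\beta\xi\cdot y}\pi_0(dy)$ to a probability measure, translate it by $-\xi$, and call the result $\pi'$. As functions of $(w,y)$,
\[
\rho_s(w+\xi-y)e^{\beta\xi\cdot y}=\mathrm{const}\cdot\rho_s(w+\beta\xi-y)e^{\beta\xi\cdot w}.
\]
Hence $\rho_s*\pi'=P_\beta$. Also $\phi_0=V$ on $\xi+\supp\pi'=\supp\pi_0$. So for $\pi=\pi'$ the left side of \eqref{id} is at most $\tilde V(\xi)$, and
\begin{equation}\label{tilt}
R\le H(P_\beta|P_1).
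\end{equation}

\emph{Step 2: reduction to $L^2$.} Write $f=\log(P_1/P_0)=\psi(\cdot+\xi)-\psi-c$ with a constant $c$, and put
\[
f_\beta=\psi(\cdot+\beta\xi)-\psi(\cdot+\xi)-(\beta-1)c .
\]
By Lemma \ref{max}(i) and (iii), $|c|\le Cr$, and the functions
\[
f,\qquad f_\beta,\qquad\log(P_\beta/P_0),\qquad\log\big(P_0(\cdot-j\xi)/P_0\big)\quad(0\le j\le p)
\]
are bounded in modulus by $Cr\jb w$. If $r_0$ is small, they are therefore bounded by $\frac13$ on $B=\{|w|\le r^{-1/2}\}$. By the Gaussian upper bound on $P_0$, the complement of $B$ contributes $O(r^{2p+2})$ to the integrals of $f_\beta^2e^{|f_\beta|}P_\beta$ and $f^2P_0(\cdot-j\xi)$. Since $P_1$ is proportional to $e^{-f_\beta}P_\beta$, we get
\begin{equation}\label{L2a}
\begin{split}
H(P_\beta|P_1)&=\int f_\beta P_\beta+\log\int e^{-f_\beta}P_\beta\le\int(e^{-f_\beta}-1+f_\beta)P_\beta\\
&\le\int f_\beta^2e^{|f_\beta|}P_\beta\le2\int f_\beta^2P_0+Cr^{2p+2}.
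\end{split}
\end{equation}
By \eqref{elem}, for $0\le j\le p$,
\begin{equation}\label{L2b}
\int f(\cdot+j\xi)^2P_0\le2\int_Bf^2P_0+Cr^{2p+2}\le32\,\dH(P_0,P_1)^2+Cr^{2p+2}.
\end{equation}

\emph{Step 3: interpolation.} Fix $w$ and let $\Psi(t)=\psi(w+t\xi)-tc$. Then $f_\beta(w)=\Psi(\beta)-\Psi(1)$ and $f(w+j\xi)=\Psi(j+1)-\Psi(j)$. Let $\Pi$ be the polynomial of degree at most $p$ that agrees with $\Psi$ at $0,1,\dots,p$. By Lemma \ref{max}(i), $|\Psi(\beta)-\Pi(\beta)|\le Cr^{p+1}\jb w^{p+1}$. All norms on such polynomials modulo constants are equivalent, so
\[
\sup_{[0,p]}|\Pi'|\le c_p\sum_{j=0}^{p-1}|\Pi(j+1)-\Pi(j)|
\]
with $c_p$ depending only on $p$. Therefore
\[
|f_\beta(w)|\le c_p(\beta-1)\sum_{j=0}^{p-1}|f(w+j\xi)|+Cr^{p+1}\jb w^{p+1}.
\]
Together with \eqref{tilt}--\eqref{L2b}, this gives
\[
R^{1/2}\le8pc_p(\beta-1)\,\dH(P_0,P_1)+Cr^{p+1}.
\]
We now fix $s\le\frac14$ so small that $8pc_p(\beta-1)\le\frac19$. By \eqref{HR}, we have $\dH(P_0,P_1)\le\dH(Q_0,Q_\xi)+R^{1/2}$, and the lemma follows.
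\end{proof}

\begin{lem}\label{point}
If $|x-x'|\le1$ and $0\le k\le m$, then for all $y\in\R^n$
\[
|D^k(\phi_{x'}-\phi_x)(x+y)|\le CR(x,x')^{\tau/4}\jb y^2e^{\tau|y|^2/2}.
\]
\end{lem}

\begin{proof}
Let $f(w)=(\psi_{x'}-\psi_x)(x+w)$ and $R=R(x,x')$. Then $|f|\le C\jb w^2$ and $\log(Q_{x,x'}/Q_x)=f-R$. By \eqref{elem} and \eqref{HR}, $\int(|f-R|\wedge1)^2Q_x\le16R$, and hence $\int(|f|\wedge1)^2Q_x\le34R$. By the lower bound on $Q_x$, the function $f_0=(|f|\wedge1)e^{-|w|^2/2}$ satisfies $\|f_0\|_{L^2}^2\le CR$. With $b=\tau/2$,
\[
|f(w)|\le C\jb w^2(|f(w)|\wedge1)^b\le C\jb w^2e^{b|y|^2+b|y-w|^2}f_0(w)^b .
\]
Insert this into $D^k(\phi_{x'}-\phi_x)(x+y)=\int D^k\rho_s(y-w)f(w)\,dw$. Since $b<1/(2s)$, H\"older's inequality with exponents $2/b$ and $2/(2-b)$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

We take $x=0$ and $\pi=\pi_0$, so (a) holds. For a function $\Phi(y,z)$ put
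\[
\cN[\Phi](z)=\int\big(\Phi(y,z)-V(y)\big)\pi(dy)-\tilde V(z)+\tilde V(0).
\]
We look for $\Phi$, smooth in $z$, with $\Phi(y,z)\ge V(y+z)$ and $\cN[\Phi]\le0$. The choice $\phi_z(y+z)$ satisfies both inequalities, but it need not be smooth in $z$. We replace it by a patchwork of the functions $\phi_{z'}(y+z)$ with $z'$ near $z$.

Let $G(z)=\dH(Q_z,Q_0)$. By \eqref{id}, \eqref{HR} and the triangle inequality, the function $\Phi(y,z)=\phi_{z'}(y+z)$ satisfies
\begin{equation}\label{net}
\cN[\Phi](z)=R(z,z')-H(Q_0|Q_{z,z'})\le R(z,z')-\big(G(z)-R(z,z')^{1/2}\big)_+^2 .
\end{equation}
In particular, $\cN[\Phi](z)\le0$ when $R(z,z')^{1/2}\le G(z)/2$.

\emph{Step 1: patching at one scale.} Let $\ell_j=2^{-j}\ell_0$, where $\ell_0\le r_0/5$ is a small constant. For each $j\ge0$, take a smooth partition of unity $\{\chi_{j,i}\}_i$ with bounded overlap, such that $\chi_{j,i}\ge0$, $\supp\chi_{j,i}\subset B(c_{j,i},\ell_j)$ and $|D^k\chi_{j,i}|\le C\ell_j^{-k}$. Choose $z_{j,i}$ in the closed ball $\bar B(c_{j,i},3\ell_j)$ so that $G(z_{j,i})$ is within $\ell_j^{p+1}$ of the infimum of $G$ over that ball. For $z\in\supp\chi_{j,i}$ we then have
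\begin{equation}\label{choice}
|z-z_{j,i}|\le4\ell_j,\qquad G(z_{j,i})\le\inf_{\bar B(z,2\ell_j)}G+\ell_j^{p+1}.
\end{equation}
For such $z$, Lemma \ref{slow} and the bound $\dH(Q_z,Q_{z'})\le G(z)+G(z')$ give
\[
R(z,z_{j,i})^{1/2}\le\tfrac14G(z)+C\ell_j^{p+1}\le\tfrac14G(z)+\tfrac14\ell_{j+1}^p,
\]
once $\ell_0$ is small enough. Define
\[
\Phi_j(y,z)=\sum_i\chi_{j,i}(z)\phi_{z_{j,i}}(y+z),\qquad Z_j=\{z:G(z)\le\ell_j^p\}.
\]
Then $\Phi_j(y,z)\ge V(y+z)$. Since $\cN$ is affine, \eqref{net} gives
\begin{equation}\label{level}
\cN[\Phi_j]\le0\ \text{ outside }Z_{j+1},\qquad\cN[\Phi_j]\le\ell_{j+1}^{2p}\ \text{ everywhere}.
\end{equation}

\emph{Step 2: combining the scales.} The sets $Z_j$ decrease with $j$ and contain $0$. For $j\ge1$, choose a smooth $\omega_j:\R^n\to[0,1]$ with $|D^k\omega_j|\le C\ell_j^{-k}$, equal to $1$ where $\dist(\cdot,Z_j)\le\ell_j$, and supported where $\dist(\cdot,Z_j)<2\ell_j$. Put $\omega_0=1$. Then $\omega_{j+1}\le\omega_j$, and $\omega_j-\omega_{j+1}$ vanishes on $Z_{j+1}$. Set
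\[
\Phi^J=\Phi_0+\sum_{j=1}^J\omega_j(z)(\Phi_j-\Phi_{j-1})=\sum_{j=0}^{J-1}(\omega_j-\omega_{j+1})(z)\Phi_j+\omega_J(z)\Phi_J .
\]
The last expression is a convex combination. So $\Phi^J(y,z)\ge V(y+z)$, and $\cN[\Phi^J]\le\ell_{J+1}^{2p}$ by \eqref{level}.

To estimate the series, fix $j\ge1$ and $z\in\supp\omega_j$, and choose $\bar z\in Z_j$ with $|z-\bar z|<2\ell_j$. Let $z'$ be any point $z_{j,i}$ or $z_{j-1,i}$ whose cutoff function has $z$ in its support. By \eqref{choice}, $|z'-\bar z|\le10\ell_j$ and $G(z')\le C\ell_j^p$. Lemma \ref{slow} gives $R(\bar z,z')\le C\ell_j^{2p}$. Lemma \ref{point} and the choice of $p$ then give
\[
|D^k(\phi_{z'}-\phi_{\bar z})(y+z)|\le C\ell_j^{p\tau/2}\kappa(y)\le C\ell_j^{m+1}\kappa(y),\qquad0\le k\le m.
\]
Both partitions sum to one, so we may subtract $\phi_{\bar z}$ from each $\phi_{z'}$ in $\Phi_j-\Phi_{j-1}$. By the Leibniz rule,
\[
\big|D_z^k\big[\omega_j(\Phi_j-\Phi_{j-1})\big]\big|\le C\ell_j\kappa(y),\qquad0\le k\le m .
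\]
For $\Phi_0$ we argue in the same way near a given point $\bar z$, subtracting the constant $V(\bar z)$ and using Lemma \ref{max}(i). This gives $|\Phi_0-V(z)|+|D_z^k\Phi_0|\le C\jb y^2$ for $1\le k\le m$.

Hence $\Phi^J$ converges to a function $\Phi$ whose $z$-derivatives up to order $m$ are continuous in $(y,z)$. By (a) and dominated convergence,
\[
\Phi(y,z)\ge V(y+z),\qquad\cN[\Phi]\le0,\qquad|D^k_z\Phi|\le C\kappa(y)\quad(1\le k\le m).
\]
At $z=0$, the first two inequalities force $\Phi(y,0)=V(y)$ on $\supp\pi$.

\emph{Step 3: truncation.} Fix $y\in\supp\pi$ and let $\ell=1/\kappa(y)$. Mollify $V(y+\cdot)$ at scale $\ell$ and add $\Lambda\ell$. This gives a function $V_\ell$ with
\[
0\le V_\ell-V(y+\cdot)\le2\Lambda\ell,\qquad|D^kV_\ell|\le C\ell^{1-k}\quad(1\le k\le m).
\]
Let $\zeta$ be smooth, with $0\le\zeta'\le1$, $\zeta(t)=t$ for $t\le0$, and $\zeta$ constant on $[1,\infty)$. Define
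\[
\varphi_y=V_\ell+\ell\,\zeta\Big(\frac{\Phi(y,\cdot)-V_\ell}{\ell}\Big)-V(y).
\]
Then $\min\{\Phi(y,\cdot),V_\ell\}\le\varphi_y+V(y)\le\min\{\Phi(y,\cdot),V_\ell+\ell\}$, which proves (b) and (d).

It remains to prove (c). Where $\Phi>V_\ell+\ell$, the function $\varphi_y-V_\ell$ is locally constant. At any other point $z$ we have $\Phi(y,z)\le V(y+z)+C\ell$. So for every unit vector $v$,
\[
V(y+z)-\Lambda\ell\le\Phi(y,z-\ell v)\le V(y+z)+C\ell-\ell\,v\cdot D_z\Phi(y,z)+C\kappa(y)\ell^2 ,
\]
and hence $|D_z\Phi(y,z)|\le C$. At such points, therefore, $|D^k_z(\Phi-V_\ell)|\le C\ell^{1-k}$ for $1\le k\le m$, and the chain rule gives (c). The construction is continuous in $y$.\qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $e_0=|(g_h-g)^+|_0$. Given $\bar K$, $\eps$ and $\kappa\ge1$, let $\cT_\kappa$ be the set of $\phi\in C^m(\bar Q_T)$ with
\[
|\phi|_0\le\bar K,\qquad|\partial_t^iD^j\phi|_0\le\bar K\kappa^{i+j-1}\eps^{1-2i-j}\quad\text{for }1\le i+j\le m.
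\]

\begin{prop}\label{core}
Assume {\rm(A.1)--(A.4)}, {\rm(S1)} and {\rm(S2)}, and let $k\ge0$ and $\delta\in(0,1]$. There are $C,\bar K\ge1$, depending only on $N,T,K,m,\mu,k,\delta$, with the following property. Suppose that $\eps\in(0,1]$, $\cE\ge0$, and
\begin{equation}\label{hyp}
S_h[\phi]\ge\phi_t+F[\phi]-\kappa^k\cE\quad\text{in }\G_h^+,\quad\text{for all }\kappa\in[1,\eps^{-\delta}],\ \phi\in\cT_\kappa .
\end{equation}
Then $u_h-u\le C(e_0+\eps+\cE)$ in $\G_h$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\cT_\kappa\subset\cT(\bar K\kappa^{m-1},\eps)$. Under (S4), condition \eqref{hyp} therefore holds with $\delta=1$, $k=(m-1)k_0$ and $\cE=E_2(\bar K,h,\eps)$. This gives (a). For $\kappa\le\eps^{-\delta}$ we also have $\cT_\kappa\subset\cT(\bar K,\eps^{1+\delta})$, so \eqref{hyp} holds with $k=0$ and $\cE=E_2(\bar K,h,\eps^{1+\delta})$. Renaming $\eps^{1+\delta}$ as $\eps$ gives (b), since $1/(1+\delta)\ge1-\delta$.
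\end{proof}

The following lemma handles the variable coefficients. It is a smooth, global form of the usual doubling argument \cite{CIL,JK}.

\begin{lem}\label{transfer}
Let $w$ be a function on $\Sigma\subset\R^n$, and let $V(X)=\sup_{Y\in\Sigma}\{w(Y)-\Lambda\jb{X-Y}\}$ be finite. Fix $X$, and suppose that the supremum is attained at $Y$. Let $\varphi\in C^2(\R^n)$ satisfy $\varphi(0)=0$ and $\varphi(Z)\ge V(X+Z)-V(X)$ for all $Z$. Let $\Gamma\ge\Lambda+|D^2\varphi|_0$, and put
\[
v=D\varphi(0),\qquad\hat\varphi=\varphi-\frac1{2\Gamma}|D\varphi-v|^2 .
\]
Then $w(Y+Z)-w(Y)\le\hat\varphi(Z)$ whenever $Y+Z\in\Sigma$, and
\begin{equation}\label{gain}
\hat\varphi(Z)-v\cdot Z\le\varphi(\tilde Z)-v\cdot\tilde Z+\Gamma|Z-\tilde Z|^2\quad\text{for all }Z,\tilde Z .
\end{equation}
\end{lem}

\begin{proof}
Let $v_0$ be the gradient of $-\Lambda\jb\cdot$ at $X-Y$. The Hessian of $\jb\cdot$ is at most $I$. So for $Y+Z\in\Sigma$ and any $\tilde Z$,
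\begin{align*}
w(Y+Z)-w(Y)&\le\varphi(\tilde Z)+\Lambda\jb{X-Y+\tilde Z-Z}-\Lambda\jb{X-Y}\\
&\le\varphi(\tilde Z)+v_0\cdot(Z-\tilde Z)+\tfrac\Lambda2|Z-\tilde Z|^2 .
\end{align*}
Taking $Z=0$ shows that $v_0=v$. The right side is then at most
\[
\varphi(Z)+(D\varphi(Z)-v)\cdot(\tilde Z-Z)+\tfrac\Gamma2|Z-\tilde Z|^2,
\]
whose minimum over $\tilde Z$ is $\hat\varphi(Z)$. For \eqref{gain}, Taylor's formula gives
\[
\varphi(\tilde Z)-v\cdot\tilde Z\ge\varphi(Z)-v\cdot Z+(D\varphi(Z)-v)\cdot(\tilde Z-Z)-\tfrac\Gamma2|Z-\tilde Z|^2,
\]
and we apply Young's inequality to the cross term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
For $q\in\bar Q_T$ and a function $\varphi$ of the space-time increment, define the operator with frozen coefficients
\begin{align*}
\cL^\alpha_q\varphi={}&\varphi_t(0)-\tr[a^\alpha(q)D^2\varphi(0)]-b^\alpha(q)\cdot D\varphi(0)\\
&-\int\Big(\varphi(0,\eta^\alpha(q,z))-\varphi(0)-\mathbf 1_{|z|\le1}\eta^\alpha(q,z)\cdot D\varphi(0)\Big)\nu(dz).
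\end{align*}

\emph{Step 1: an approximate subsolution on $\bar Q_T$.} Let $g_\eps$ be the mollification of $g$ at scale $\eps$. If $\bar K$ is large, then $0$ and $g_\eps$ belong to $\cT_1$. Moreover $F[0]\ge-K$ and $F[g_\eps]\ge-C/\eps$. Lemma \ref{comp} with $v=0$ gives $u_h\le C(1+e_0+\cE)$. So we may assume that $e_0+\cE\le1$ and that $\eps\le\eps_0$ for a small constant $\eps_0$. Lemma \ref{comp} with $v=0$ and $v=g_\eps$ now gives
\begin{equation}\label{apriori}
u_h\le C,\qquad u_h\le g+e_0+C_0(\eps+t/\eps),
\end{equation}
with constants that do not depend on $\bar K$.

The function $\underline u(t)=-Ke^{(K+1)t}$ is a classical subsolution of \eqref{eq}, and $\underline u\le g$. Consider the function equal to $\max\{u_h,\underline u\}$ on $\G_h$ and to $\underline u$ elsewhere, and let $W$ be its upper semicontinuous envelope on $\bar Q_T$. Then $|W|\le C$, and $W$ satisfies \eqref{apriori}. We claim that if $\kappa\in[1,\eps^{-\delta}]$, $\phi\in\cT_\kappa$, $\phi\ge W$ on $\bar Q_T$, and $\phi(q)=W(q)$ at some $q\in Q_T$, then
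\begin{equation}\label{sub}
\cL^\alpha_q[\phi(q+\cdot)]+c^\alpha(q)W(q)-f^\alpha(q)\le\kappa^k\cE\quad\text{for every }\alpha .
\end{equation}
If $W=\underline u$ at $q$, this holds because $\phi$ touches $\underline u$ from above. Otherwise there are $q_j\in\G_h^+$ with $q_j\to q$ and $u_h(q_j)\to\phi(q)$. By (S1) with $\psi=0$, (S2) and \eqref{hyp},
\[
0=S_h[u_h](q_j)\ge S_h[\phi](q_j)-o(1)\ge(\phi_t+F[\phi])(q_j)-\kappa^k\cE-o(1).
\]
Fixing $\alpha$ and letting $j\to\infty$ proves \eqref{sub}.

\emph{Step 2: rescaling and regularization.} For $X=(X_0,X')\in\R\times\R^N$, write $X_\eps=(\eps^2X_0,\eps X')$. For a function $\varphi$ of $X$, define $\varphi^\eps$ by $\varphi^\eps(X_\eps)=\eps\varphi(X)$. On $\Sigma=[0,T/\eps^2]\times\R^N$, define $w$ and $U$ by $w^\eps=W$ and $U^\eps=u$. Then
\[
|U(X)-U(Y)|\le K+2K|X-Y| .
\]
Let $\Lambda=2K+C_0+2$, and set
\[
V(X)=\max_{Y\in\Sigma}\{w(Y)-\Lambda\jb{X-Y}\},\qquad X\in\R^{1+N}.
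\]
The maximum is attained because $w$ is bounded and upper semicontinuous, and $V$ is $\Lambda$-Lipschitz. Apply Theorem \ref{key} to $V$, with $n=N+1$, with $m+1$ in place of $m$, and with $\tau=\frac18(k+2+2/\delta)^{-1}$. Thus $\kappa(y)^{k+2+2/\delta}=e^{|y|^2/8}$ and $\jb y^2\le C\kappa(y)$. By \eqref{apriori} and the choice of $\Lambda$,
\begin{equation}\label{V}
\begin{gathered}
w\le\tilde V+C\quad\text{and}\quad|V|+|\tilde V|\le C/\eps\quad\text{on }\Sigma,\\
\tilde V\le U+e_0/\eps+C_1\quad\text{on }\{X_0=0\}.
\end{gathered}
\end{equation}

\emph{Step 3: the maximum point.} Let $B(X)=A(1-e^{-X_0})$, where the constant $A\ge0$ is fixed in Step 6. The constants $C_0,\dots,C_4$ will not depend on $A$ or $\bar K$. Put $\lambda_0=K+1$ and
\[
M_*=\sup_\Sigma e^{-\lambda_0\eps^2X_0}(\tilde V-U-B).
\]
By \eqref{V}, $u_h-u\le C\eps+A\eps+e^{\lambda_0T}\eps M_*^+$. So it suffices to prove $\eps M_*\le C(e_0+\eps+\cE)$, and we may assume $M_*\ge e_0/\eps+C_1+1$. Since $M_*\le C/\eps$, the function $M_*e^{\lambda_0\eps^2X_0}$ is $1$-Lipschitz on $\Sigma$ if $\eps_0$ is small.

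The continuous function
\[
\Theta=\tilde V-U-B-M_*e^{\lambda_0\eps^2X_0}
\]
has supremum $0$ on $\Sigma$, and $\Theta\le-1$ where $X_0=0$. Choose $X_*\in\Sigma$ with $\Theta(X_*)>-\eps^2$. Let $\chi(X)=\eps^2\chi_0(X'-X_*')$, where $\chi_0$ is a fixed smooth function with compact support and $0\le\chi_0\le\chi_0(0)=1$. Then $\Theta+\chi$ attains a positive maximum over $\Sigma$ at a point $\bar X$ with $\bar X_0>0$ and $-1\le\Theta(\bar X)\le0$. Write
\[
\bar q=(\bar t,\bar x)=\bar X_\eps,\qquad\bar M=\eps M_*e^{\lambda_0\bar t}.
\]

Let $\pi$ and $\varphi_y$ be given by Theorem \ref{key} at $\bar X$. By (b) of that theorem and \eqref{V}, whenever $Y$ and $Y+Z$ lie in $\Sigma$,
\begin{equation}\label{size}
|\varphi_y(Z)|\le C/\eps+2\Lambda|\bar X+y-Y| .
\end{equation}
By \eqref{size} with $Y=\bar X$, together with (a) and (c), the function $\bar\varphi=\int\varphi_y\,\pi(dy)$ belongs to $C^2_b(\Sigma-\bar X)$. By (d),
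\[
U-\big(\bar\varphi(\cdot-\bar X)-B-M_*e^{\lambda_0\eps^2X_0}+\chi\big)
\]
has a global minimum over $\Sigma$ at $\bar X$. The $C^2$ norm of $\chi^\eps$ is at most $C\eps$. So \eqref{super} and Fubini's theorem give a \emph{single} control $\alpha$ such that
\begin{equation}\label{lower}
\int I(y)\,\pi(dy)\ge\lambda_0\bar M+A\eps^{-1}e^{-\bar X_0}-C\eps,
\end{equation}
where
\[
I(y):=\cL^\alpha_{\bar q}\varphi_y^\eps+c^\alpha(\bar q)u(\bar q)-f^\alpha(\bar q).
\]
We now bound $I(y)$ from above for each $y\in\supp\pi$.

\emph{Step 4: locating the contact points.} Fix $y\in\supp\pi$, write $\kappa=\kappa(y)$, and let $Y\in\Sigma$ be a maximizer in the definition of $V(\bar X+y)$. Then
\[
w(Y)=V(\bar X+y)+\Lambda\jb{\bar X+y-Y}\ge V(\bar X)+\Lambda|Y-\bar X|-2\Lambda|y| .
\]
On the other hand, \eqref{V} and the inequalities $\Theta(Y)\le0$ and $\Theta(\bar X)\ge-1$ give
\[
w(Y)\le V(\bar X)+C+(2K+1)|Y-\bar X|+B(Y)-B(\bar X),
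\]
with $C$ independent of $A$. Since $\Lambda\ge2K+2$, it follows that
\[
|Y-\bar X|\le C_2\jb y+B(Y)-B(\bar X).
\]
As $B$ increases with $X_0$, we obtain
\begin{equation}\label{init}
\bar X_0\le C_2\jb y\quad\text{if }Y_0=0 .
\end{equation}
In all cases, with constants that may now depend on $A$, we have $|Y-\bar X|\le C\jb y$ and $|w(Y)-V(\bar X)|\le C\jb y$. So the point $q=Y_\eps$ satisfies
\begin{equation}\label{near}
d(q,\bar q)\le C\eps\jb y,\qquad|W(q)-u(\bar q)-\bar M|\le C\eps\jb y .
\end{equation}

\emph{Step 5: using the scheme.} Suppose that $Y_0>0$ and $\kappa\le\eps^{-\delta}$. Apply Lemma \ref{transfer} at $X=\bar X+y$, with $\varphi=\varphi_y$ and $\Gamma=C\kappa$. By (c) and the Leibniz rule,
\[
|\hat\varphi-\varphi_y|\le C,\qquad|D^j\hat\varphi|\le C\kappa^{j-1}\quad(1\le j\le m),
\]
where $D$ is the full gradient in $\R^{1+N}$. The function $\phi=W(q)+\hat\varphi^\eps(\cdot-q)$ touches $W$ from above at $q$. By \eqref{size}, $|\phi|\le C+C\eps\jb y\le C$ on $\bar Q_T$, since $\jb y\le C\kappa\le C/\eps$. Hence $\phi\in\cT_\kappa$ for a suitable constant $\bar K$, and \eqref{sub} gives
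\begin{equation}\label{atq}
\cL^\alpha_q\hat\varphi^\eps+c^\alpha(q)W(q)-f^\alpha(q)\le\kappa^k\cE .
\end{equation}

We next move the coefficients from $q$ to $\bar q$. The functions $\hat\varphi^\eps$ and $\varphi_y^\eps$ have the same first derivatives at $0$. Their common spatial gradient $v'$ satisfies $|v'|\le C$. By \eqref{gain}, for all $\xi,\tilde\xi\in\R^N$,
\begin{equation}\label{gain2}
\hat\varphi^\eps(0,\xi)-v'\cdot\xi\le\varphi_y^\eps(0,\tilde\xi)-v'\cdot\tilde\xi+C\kappa\eps^{-1}|\xi-\tilde\xi|^2 .
\end{equation}
For the jumps with $|z|\le1$, we use \eqref{gain2} with $\xi=\eta^\alpha(q,z)$ and $\tilde\xi=\eta^\alpha(\bar q,z)$. For the diffusion, we take $\xi$ and $\tilde\xi$ to be $\varrho$ times corresponding columns of $\sigma^\alpha(q)$ and $\sigma^\alpha(\bar q)$, divide by $\varrho^2$, let $\varrho\to0$, and sum over the columns. For the jumps with $|z|>1$, we use
\[
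\hat\varphi^\eps(0,\xi)\le\varphi_y^\eps(0,\xi)\le\varphi_y^\eps(0,\tilde\xi)+C|\xi-\tilde\xi| .
\]
With (A.2) and \eqref{jump}, these inequalities give
\[
\cL^\alpha_{\bar q}\varphi_y^\eps\le\cL^\alpha_q\hat\varphi^\eps+C\kappa\eps^{-1}d(q,\bar q)^2+Cd(q,\bar q).
\]
Combining this with \eqref{near} and \eqref{atq}, we conclude that
\begin{equation}\label{good}
I(y)\le K\bar M+\kappa^k\cE+C\eps\kappa^2 .
\end{equation}

\emph{Step 6: the remaining points, and conclusion.} For every $y\in\supp\pi$, property (c), \eqref{jump} and \eqref{size} with $Y=\bar X$ give the crude bound $I(y)\le C_3\kappa/\eps$. If $\kappa>\eps^{-\delta}$, this is at most $C_3\eps\kappa^{1+2/\delta}$. If $Y_0=0$, then by \eqref{init} it is at most $C_3\eps^{-1}\kappa\,e^{C_2\jb y-\bar X_0}$. Together with \eqref{good}, this shows that for all $y\in\supp\pi$,
\[
I(y)\le K\bar M+\kappa(y)^k\cE+C\eps\kappa(y)^{2+2/\delta}+C_3\eps^{-1}e^{-\bar X_0}\kappa(y)e^{C_2\jb y}.
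\]
The maximizer $Y$ no longer appears, so no measurable selection is needed. We integrate, using (a) of Theorem \ref{key} and the choice of $\tau$:
\[
\int I\,d\pi\le K\bar M+C(\eps+\cE)+C_4\eps^{-1}e^{-\bar X_0}.
\]
Now fix $A=C_4$. Since $\lambda_0=K+1$, comparison with \eqref{lower} gives
\[
\eps M_*\le\bar M\le C(\eps+\cE).\qedhere
\]
\end{proof}

\appendix
\section{An example in which the bound is attained}\label{app}

The optimality of the order $1/2$ is known \cite{DK}. We include the standard upwind example to show that it occurs on the side covered by Theorem \ref{main}.

Take $N=T=1$, the equation $u_t=u_x$, and $g(x)=|x|\wedge1$, so that $u(t,x)=g(x+t)$. For an integer $j\ge2$, let $\Dx=1/j$ and $\Dt=\Dx^2$. Use \eqref{FD} with $\theta=0$, $J_h=0$ and
\[
L_h[\phi](x)=\frac{\phi(x+\Dx)-\phi(x)}{\Dx}.
\]
Then (D.1)--(D.3) hold with $k_J=2$, and one may take $E_2=\tilde K(\Dx\,\eps^{-1}+\Dx^2\eps^{-3})$.

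The numerical solution is $U^n_i=\mathbb E\,g(x_i+\Dx\,\xi_n)$, where $\xi_n$ is binomial with parameters $n$ and $1/j$. At the grid point $(t,x)=(1,-1)$ we have $u=0$ and $U_h=\mathbb E\min\{|\xi_{j^2}-j|/j,1\}$. By the central limit theorem,
\[
\liminf_{j\to\infty}\Dx^{-1/2}(U_h-u)(1,-1)\ge\sqrt{2/\pi}.
\]
Thus Theorem \ref{rate} is sharp for $k_J=2$ and $\Dt=\Dx^2$. For every $\delta>0$ we have $\inf_\eps(\eps^{1+\delta}+E_2)=o(\Dx^{1/2})$, so $\eps$ cannot be replaced by $\eps^{1+\delta}$ in Theorem \ref{main}(a). We make no claim that the order $1/4$ for $k_J=4$ is attained by the particular quadratures of \cite{BJK}.

\end{document}
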